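\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\R_+}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\ind}{\mathbf 1}
\newcommand{\SprimeR}{{\mathscr S}'(\R)}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{\textbf{A functional central limit theorem for critical Hawkes processes with dependent marks and general kernels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
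\maketitle

\begin{abstract}
We prove a functional central limit theorem for critical marked Hawkes processes whose marks need not be independent and whose kernel need not be of product form. The total masses of the kernels are assumed to obey an invariance principle with an arbitrary c\`adl\`ag limit. Their shapes satisfy a tightness condition, which is automatic for product kernels. The fluctuations of the counting process then converge to a fractional integral of the time changed limit of the marks. This contains the central limit theorem of Talarczyk, without the additional condition used there for functional convergence, and it also covers Markovian, clustered and long range dependent marks. For independent marks and an arbitrary kernel we find the exact condition under which the theorem remains true. When this condition fails, marks with infinite variance may produce a Gaussian limit. We also obtain the limits for dependent marks at and beyond the threshold where the central limit theorem ends.
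\end{abstract}

\section{Introduction}\label{sec:intro}

A Hawkes process, introduced in \cite{Hawkes}, is a counting process $N$ in which every event raises the rate of later events. In the marked version each event carries a mark, which decides how strong this effect is and how it is spread over time. If $\tau_1<\tau_2<\ldots$ are the times of the events, the intensity is
\begin{equation}\label{e:intensity}
 \Lambda(t)=\mu+\sum_{\tau_i<t}\phi_i(t-\tau_i),
\end{equation}
where $\mu>0$ and $\phi_i\ge0$ is the kernel selected by the $i$-th mark. We write $\eta_i=\int_0^\infty\phi_i(s)ds$ for its total mass. The process is \emph{critical} if the average of the kernels is a probability density $\varphi$. The kernel is of \emph{product form} if $\phi_i=\eta_i\varphi$.

Functional central limit theorems for subcritical processes can be found in \cite{BDHM} and, with independent marks, in \cite{HX_marked}. Nearly critical processes were studied by Jaisson and Rosenbaum \cite{JR1,JR2}. For the critical process without marks, Horst and Xu \cite[Theorem 2.14]{HX} showed that a regularly varying tail of $\varphi$ of index $-\alpha$, $0<\alpha<1$, leads to Gaussian fluctuations with long range dependence.

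Our starting point is the theorem of Talarczyk \cite[Theorem 2.7]{T1}. There the kernel is of product form, the $\eta_i$ are i.i.d.\ with mean $1$, and
\[
 \int_t^\infty\varphi(s)ds\sim c\,t^{-\alpha},\qquad \P(\eta_1>x)\sim c'x^{-1-\beta},\qquad 0<\alpha<\beta<1 .
\]
It is shown that $N(Tt)-\E N(Tt)$, divided by $T^{\alpha+(1+\alpha)/(1+\beta)}$, converges in finite dimensional distributions to
\begin{equation}\label{e:T1}
 C\int_0^t(t-u)^\alpha u^{\frac{\alpha}{1+\beta}}\,dL_{1+\beta}(u),
\end{equation}
where $L_{1+\beta}$ is a spectrally positive stable L\'evy process. The corresponding empirical measures converge in $\SprimeR$. Convergence in the Skorokhod space is proved under an additional H\"older type condition on the resolvent of $\varphi$ \cite[Theorem 2.10]{T1}. The same model with $\alpha\ge\beta$ is treated in \cite{T2}. Both papers analyse the Laplace transform of a branching particle system. This needs independent marks, and the product form is used to separate the number of children from their positions.

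The aim of the present paper is to remove these two restrictions. There are three results.

Theorem \ref{thm:main} is the central limit theorem. It assumes no independence, stationarity or mixing of the marks. Suppose that the partial sums of the $\eta_i$, corrected by the Poisson noise of the process, converge to a c\`adl\`ag process $Z$ under a regularly varying norming of index $H$. The convergence is only required in $M_2$, the weakest of the four Skorokhod topologies. If the kernel is not of product form, we add a tightness condition on the shapes of the $\phi_i$. Then, for $(1+\alpha)H<1$, the fluctuations of $N$ converge in the $J_1$ topology to
\begin{equation}\label{e:limit_intro}
 \alpha\int_0^t(t-u)^{\alpha-1}Z(u^{1+\alpha})\,du .
\end{equation}
For a stable L\'evy process $Z$ this is \eqref{e:T1}, so the additional condition of \cite{T1} can be dropped. But $Z$ may also be a fractional Brownian motion or a Hermite process, and then both the norming and the limit differ from those in \cite{T1}.

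Theorem \ref{thm:iid} concerns independent marks and an arbitrary kernel. It shows that $N-\E N$ is asymptotically a sum of independent processes, and it gives a necessary and sufficient condition for the conclusion of Theorem \ref{thm:main}. The condition holds for every kernel if $\E\eta_1^2<\infty$. In Example \ref{ex:gauss} both $\varphi$ and $\eta_1$ satisfy the assumptions of \cite[Theorem 2.7]{T1}, and yet the limit is Gaussian.

Theorem \ref{thm:beyond} covers the remaining range $(1+\alpha)H\ge1$ for dependent marks. It extends the results on Hawkes processes in \cite{T2}.

We do not use the branching representation. Instead we write a pathwise renewal equation for $N$, driven by the partial sums of the marks, and we argue by continuous mapping, as is customary in queueing theory \cite{Whitt}. The equation is a variant of the resolvent representation used in \cite{BDHM,JR1,HX_marked,HX}, but its driving term need not be a martingale. The shapes of the kernels disappear from the limit because the renewal measure of $\varphi$ is almost invariant under bounded shifts.

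Section \ref{sec:results} contains the assumptions, the theorems and examples. The pathwise equation is derived in Section \ref{sec:equation}, and the theorems are proved in Section \ref{sec:proofs}.

\section{Results}\label{sec:results}

\textbf{Basic assumptions and notation.}
Let $\mu>0$. Let $\phi_1,\phi_2,\ldots$ be random, jointly measurable, nonnegative functions on $\Rp$ with finite integrals $\eta_1,\eta_2,\ldots$. We identify a mark with its kernel $\phi_i$, so the space of marks is arbitrary. Let $e_1,e_2,\ldots$ be i.i.d.\ standard exponential random variables on the same probability space. Put $\tau_0=0$ and define $\tau_i$ recursively by \eqref{e:intensity}, where the sum runs over $i\ge1$, and
\begin{equation}\label{e:tau}
 \int_{\tau_{i-1}}^{\tau_i}\Lambda(s)ds=e_i .
\end{equation}
Then $N(t)=\#\{i\ge1:\tau_i\le t\}$. By the random time change theorem \cite[Section 7.4]{DVJ}, every counting process with intensity \eqref{e:intensity} is of this form. The sequences $(\phi_i)$ and $(e_i)$ may be dependent. In particular, a mark may depend on the past of the process.

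We fix a probability density $\varphi$ on $\Rp$. We speak of \emph{independent marks} if the $\phi_i$ are i.i.d., independent of $(e_i)$, and $\E\phi_1(s)=\varphi(s)$.

Functions on $\Rp$ are extended by $0$ to $(-\infty,0)$. The letter $C$ stands for positive constants that may vary, and $\Rightarrow$ for convergence in law. The symbols $O_P$ and $o_P$ refer to boundedness and convergence in probability.

\medskip
\textbf{The renewal measure.}
Let $U=\sum_{k\ge0}\varphi^{*k}$, where $\varphi^{*0}=\delta_0$. Thus $U$ is $\delta_0$ plus the resolvent of $\varphi$. We write
\[
 U(t)=U([0,t]),\qquad U*f(t)=\int_{[0,t]}f(t-s)U(ds),\qquad m(t)=\mu\int_0^tU(s)ds .
\]
For independent marks the $k$-th generation of events has mean density $\mu\,\varphi^{*k}([0,t])$, so that $\E N(t)=m(t)$.

\medskip
\textbf{The $M_2$ topology.}
Let $\D=D([0,\infty))$. For $z\in\D$ let $[z](y)$ be the closed interval with endpoints $z(y-)$ and $z(y)$, with $[z](0)=\{z(0)\}$. Convergence $z_j\to z$ in $M_2$ means local Hausdorff convergence of the completed graphs \cite[Chapter 12]{Whitt}. These graphs are connected, so it is equivalent to
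\begin{equation}\label{e:M2}
 \dist\big(z_j(y_j),[z](y)\big)\to0\qquad\text{whenever } y_j\to y .
\end{equation}
This topology is separable, metrizable and weaker than $J_1$ and $M_1$.

\medskip
Throughout, $a$ is a positive function, regularly varying at infinity with index $H\in[\frac12,1)$, such that $\liminf_{n\to\infty}a(n)/\sqrt n>0$. For real $n>0$ put
\begin{gather*}
 V_k=\sum_{i\le k}(\eta_i-e_i),\qquad Z_n(y)=\frac{V_{\lfloor ny\rfloor}}{a(n)},\\
 Q_k(s)=\sum_{i\le k}\big(\phi_i(s)-\varphi(s)\big),\qquad Q_n^*(s)=\max_{k\le n}|Q_k(s)| .
\end{gather*}

\begin{assumption}\label{ass:U}
The function $U(t)$ is regularly varying at infinity with index $\alpha\in[0,1]$.
\end{assumption}

\begin{assumption}\label{ass:Z}
$Z_n\Rightarrow Z$ in $(\D,M_2)$ as $n\to\infty$, for some process $Z$.
\end{assumption}

\begin{assumption}\label{ass:Q}
For every $\varepsilon>0$,
\[
 \lim_{K\to\infty}\limsup_{n\to\infty}\P\Big(\int_0^\infty Q_n^*(s)ds>Ka(n)\ \text{ or }\ \int_K^\infty Q_n^*(s)ds>\varepsilon a(n)\Big)=0 .
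\]
\end{assumption}

\begin{rem}\label{rem:ass}
a) For $\alpha<1$, Assumption \ref{ass:U} says that $\int_t^\infty\varphi$ is regularly varying with index $-\alpha$, and then $U(t)\sim C/\int_t^\infty\varphi$. It holds with $\alpha=1$ if, for example, $\varphi$ has a finite mean. See \cite[Section 8.6]{BGT}.

b) Since $Z_n(cy)=Z_{cn}(y)a(cn)/a(n)$, the process $Z$ is $H$-self-similar, and $Z(0)=0$. If $a(n)/\sqrt n\to\infty$, then $e_i$ may be replaced by $1$ in Assumption \ref{ass:Z}, which becomes a condition on the marks alone.

c) \emph{For product kernels Assumption \ref{ass:Q} follows from Assumption \ref{ass:Z}.} Indeed, in this case $Q_n^*(s)=\varphi(s)\max_{k\le n}|V_k+\sum_{i\le k}(e_i-1)|$, and the maximum is $O_P(a(n))$. For general kernels it suffices that $\E Q_n^*(s)\le a(n)g(s)$ with an integrable function $g$.
\end{rem}

\textbf{Normalized process.}
We set
\begin{equation}\label{e:XT}
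 F_T=U(T)\,a(m(T)),\qquad X_T(t)=\frac{N(Tt)-m(Tt)}{F_T},\qquad \rho_T=\frac{F_T}{m(T)} .
\end{equation}
By Karamata's theorem $m(T)\sim\mu TU(T)/(1+\alpha)$. Hence $\rho_T\sim(1+\alpha)a(m(T))/(\mu T)$, which is regularly varying with index $(1+\alpha)H-1$. For $z\in\D$ let
\[
 \Psi z(t)=\alpha\int_0^t(t-u)^{\alpha-1}z(u^{1+\alpha})\,du\quad\text{if }\alpha>0,\qquad \Psi z=z\quad\text{if }\alpha=0 .
\]
Here is our main result.

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:U}--\ref{ass:Q} hold and let $\rho_T\to0$, as is the case when $(1+\alpha)H<1$.

a) We have $(Z_{m(T)},X_T)\Rightarrow(Z,\Psi Z)$ as $T\to\infty$, with the $M_2$ topology in the first coordinate. If $\alpha>0$, then $\Psi Z$ is continuous and the second coordinate converges in $J_1$. If $\alpha=0$, it converges in $M_2$.

b) Suppose also that, for some $\kappa>0$,
\begin{equation}\label{e:kappa}
 \limsup_{n\to\infty}\E\Big(\frac1{a(n)}\int_0^\infty Q_n^*(s)ds\Big)^\kappa<\infty .
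\end{equation}
Then the random distributions $f\mapsto F_T^{-1}\big(\sum_{i\ge1}f(\tau_i/T)-\int_0^\infty f(t/T)\,dm(t)\big)$ converge in law in $\SprimeR$ to the distributional derivative of $\Psi Z$.

c) Conversely, replace Assumption \ref{ass:Z} by relative compactness in law of $Z_n$ in $(\D,M_2)$ as $n\to\infty$. If $X_T$ converges in law in the topology of part a), then Assumption \ref{ass:Z} holds.
\end{thm}

\begin{rem}
a) We always have $X_T(1)\ge-1/\rho_T$. So the condition $\rho_T\to0$ is necessary whenever the law of $\Psi Z(1)$ is unbounded below.

b) Even for bounded stationary marks and a product kernel, convergence of the finite dimensional distributions of $Z_n$ is not enough. Let $1<\gamma<1+\alpha<2$. Take a stationary renewal subset of the integers whose gaps have tail $\sim x^{-\gamma}$. Let $g_i$ be half the distance from $i$ to this set, and put $\eta_i=1+g_{i-1}-g_i$. Then $V_k=g_0-g_k+\sum_{i\le k}(1-e_i)$. With $a(n)=\sqrt n$ the finite dimensional distributions of $Z_n$ converge to those of a Brownian motion. However, the longest gap in $[0,n]$ is of order $n^{1/\gamma}$, and hence so is $-\min_{k\le n}V_k$. Inequality \eqref{e:positive} below gives $N(T)=O_P(T^\gamma)=o_P(m(T))$.
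\end{rem}

The next corollary contains Theorem 2.7 of \cite{T1} and its finite variance counterpart. It gives functional convergence with no further condition on the resolvent.

\begin{cor}\label{cor:T1}
Let the marks be independent, let $\phi_i=\eta_i\varphi$, and let Assumption \ref{ass:U} hold with $\alpha>0$. Suppose that
\begin{equation}\label{e:DA}
 V_n/a(n)\ \text{converges to a nondegenerate $(1+\beta)$-stable law},\qquad 0<\beta\le1 .
\end{equation}
If $\alpha<\beta$, or more generally if $\rho_T\to0$, then the conclusions of Theorem \ref{thm:main} a) and b) hold. Here $Z$ is a $(1+\beta)$-stable L\'evy process, and $\Psi Z$ has the law of \eqref{e:T1}.
\end{cor}

\begin{ex}
a) \emph{Weakly dependent marks.} Let the kernel be of product form and let $(\eta_i)$ be independent of $(e_i)$. Suppose that $(\eta_i-1)$ satisfies Donsker's theorem with limiting variance $\sigma^2$. Then $a(n)=\sqrt n$, and $Z$ is a Brownian motion with variance $1+\sigma^2$. Here $\rho_T\to0$ exactly when $\varphi$ has infinite mean.

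The same holds if $\phi_i=\phi(\cdot,\xi_i)$, where $(\xi_i)$ is an irreducible finite Markov chain independent of $(e_i)$, and the kernels $\phi(\cdot,x)$ are arbitrary with stationary mean $\varphi$. Assumption \ref{ass:Q} is then satisfied because $\E Q_n^*(s)\le C\sqrt n\sum_x\phi(s,x)$.

b) \emph{Long range dependent marks.} Let $\phi_i=g(\xi_i)\varphi$, where $(\xi_i)$ is a stationary standard Gaussian sequence with $\E\xi_0\xi_n\sim n^{-d}$, $d>0$. Let $g\ge0$, $\E g(\xi_0)=1$ and $\E g(\xi_0)^2<\infty$. If $g-1$ has Hermite rank $k$ and $kd<1$, then $H=1-kd/2$ and $Z$ is a Hermite process of order $k$ \cite{DM,Taqqu}. For $k=1$ it is a fractional Brownian motion. Theorem \ref{thm:main} applies when $\alpha<1/H-1$.

c) \emph{Clusters of large marks.} Let $\phi_i=\eta_i\varphi$, where $(\eta_i)$ is a finite moving average of the heavy tailed marks of \cite{T1}, with at least two weights, all positive and of sum $1$. The partial sums converge in $M_1$ but not in $J_1$ \cite{AT}. Nevertheless, for $\alpha<\beta$, the processes $X_T$ converge in $J_1$ to \eqref{e:T1}.
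\end{ex}

For dependent marks we do not know the exact condition on the shapes of the kernels. For independent marks it can be found. Put $\Phi_i(t)=\int_t^\infty\phi_i(s)ds$, $\psi_p(x)=\min(x^2,x^p)$ and
\[
 A_i(t)=1+\int_0^t\phi_i(s)U(t-s)ds-e_{i+1}U(t),\qquad t\ge0 .
\]
For independent marks the processes $A_i$ are i.i.d.\ and centered.

\begin{thm}\label{thm:iid}
Let the marks be independent, with an arbitrary kernel, and let Assumption \ref{ass:U} hold with $\alpha>0$.

a) Let $0<b_T=o(T)$ and $p\in(1,2]$. Suppose that, for every $M>0$,
\begin{equation}\label{e:bT}
 \limsup_{T\to\infty}\ m(T)\,\E\,\psi_p\Big(\frac{1+\int_0^{MT}\phi_1(s)ds}{b_T}\Big)<\infty .
\end{equation}
Then the processes $\widetilde X_T(t)=(N(Tt)-m(Tt))/(U(T)b_T)$ are tight in $(\D,J_1)$ as $T\to\infty$, and their limit points are continuous. Moreover, for every $t\ge0$,
\begin{equation}\label{e:linear}
 \widetilde X_T(t)=\frac1{U(T)b_T}\sum_{i\ge1}A_i\big(Tt-m^{-1}(i)\big)+o_P(1).
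\end{equation}

b) Suppose that \eqref{e:DA} holds and $\rho_T\to0$. Then the conclusion of Theorem \ref{thm:main} a) holds if and only if
\begin{equation}\label{e:exact}
 \lim_{T\to\infty}m(T)\,\E\min\Big(1,\frac{\Phi_1(T)^2}{a(m(T))^2}\Big)=0 .
\end{equation}
In particular, it holds for every kernel with $\E\eta_1^2<\infty$.
\end{thm}

Informally, \eqref{e:exact} says that the largest marks seen up to time $T$ release their mass in time $o(T)$.

\begin{ex}\label{ex:gauss}
Let $0<\beta<1<\gamma$ and consider independent marks $\phi_i=\eta_i^{1-\gamma}\ind_{[0,\eta_i^\gamma]}$, where $\eta_1>0$, $\E\eta_1=1$ and $\P(\eta_1>x)\sim cx^{-1-\beta}$. Then $\Phi_1(t)=\eta_1(1-t\eta_1^{-\gamma})_+$, and therefore $\int_t^\infty\varphi\sim Ct^{-\alpha}$ with $\alpha=\beta/\gamma<\beta$. These are the tail assumptions of \cite{T1}. But $a(m(T))^\gamma/T\to\infty$, so \eqref{e:exact} fails.

Since $\int_0^t\phi_1\le\min(\eta_1,t^{1/\gamma})$, condition \eqref{e:bT} holds with $p=2$ and $b_T=T^{(1+\gamma)/(2\gamma)}$. In \eqref{e:linear} the exponential variables contribute a variance of order $m(T)/b_T^2\to0$. The remaining parts of the summands are bounded by $CT^{1/\gamma}/b_T\to0$. Lindeberg's theorem and the substitution $\eta_1=T^{1/\gamma}x$ show that $\widetilde X_T$ converges in $J_1$ to a centered Gaussian process with covariance
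\[
 C\int_0^\infty\!\!\int_0^\infty k(x,s-u)k(x,t-u)\,x^{-2-\beta}u^\alpha\,dx\,du,\qquad k(x,t)=x^{1-\gamma}\int_0^{x^\gamma}(t-v)_+^\alpha\,dv .
\]
\end{ex}

We return to dependent marks and describe what happens when $\rho_T$ does not tend to $0$. Theorem \ref{thm:main} a) and the next theorem also hold along sequences of $T$, so the three cases exhaust all possibilities.

\begin{thm}\label{thm:beyond}
Let Assumptions \ref{ass:U}--\ref{ass:Q} hold.

a) If $\rho_T\to\rho\in(0,\infty)$, then $\alpha>0$ and $N(T\cdot)/m(T)\Rightarrow Y$ in $(\D,J_1)$. Here $Y$ is almost surely the only continuous nondecreasing function such that, for some measurable $w$,
\begin{equation}\label{e:inclusion}
 Y(t)=t^{1+\alpha}+\rho\alpha\int_0^t(t-s)^{\alpha-1}w(s)ds,\qquad w(t)\in[Z](Y(t)),\qquad t\ge0 .
\end{equation}
If $Z$ has no negative jumps, then $w=Z\circ Y$ almost everywhere.

b) Let $\rho_T\to\infty$ and choose $n_T$ with $a(n_T)\sim\mu T$. Then the finite dimensional distributions of $(N(Tt)/n_T)_{t>0}$ converge to those of the $[0,\infty]$-valued process
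\[
 \pi(t)=\inf\{y\ge0:Z(y)<-t\}.
\]
If $\inf_yZ(y)=-\infty$ almost surely, the convergence holds in law in $(\D,M_1)$.
\end{thm}

\begin{rem}
For independent marks, a product kernel and power tails, these limits were found in \cite{T2} through their Laplace transforms. In that case $\pi$ is a stable subordinator. For $\alpha=1$, equation \eqref{e:inclusion} is a Lamperti type equation of the kind studied in \cite{CPU,McC}. Volterra equations driven by a time changed Brownian motion appear in \cite{Xu,AAS}, and \cite{AAS} obtains first passage processes as their limits.
\end{rem}

\section{A pathwise equation for the counting process}\label{sec:equation}

Let $\tau_\infty=\lim_i\tau_i$. We write $\|\cdot\|_t$ for the total variation of a signed measure on $[0,t]$, and $V_N$ for the function $t\mapsto V_{N(t)}$. The first proposition needs none of Assumptions \ref{ass:U}--\ref{ass:Q}.

\begin{prop}\label{prop:equation}
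For $0\le t<\tau_\infty$ we have
\begin{gather}
 \mu t+V_{N(t)}\ge0,\label{e:positive}\\
 N(t)=m(t)+U*V_N(t)-\Delta(t),\label{e:equation}
\end{gather}
where
\begin{equation}\label{e:Delta}
 |\Delta(t)|\le U(t)\max_{i\le N(t)+1}e_i+\int_0^\infty Q^*_{N(t)}(s)\,\|U-U*\delta_s\|_t\,ds .
\end{equation}
\end{prop}

\begin{proof}
Computing $\int_0^t\Lambda$ from \eqref{e:tau} and from \eqref{e:intensity} gives
\begin{equation}\label{e:two_ways}
 \sum_{i\le N(t)}e_i+r(t)=\mu t+\sum_{i\le N(t)}\int_0^{t-\tau_i}\phi_i(s)ds,\qquad 0\le r(t)\le e_{N(t)+1}.
\end{equation}
The $i$-th integral is at most $\eta_i$, which proves \eqref{e:positive}. The last sum in \eqref{e:two_ways} equals
\[
 \int_0^\infty\sum_{i\le N(t-s)}\phi_i(s)\,ds=\varphi*N(t)+\int_0^\infty Q_{N(t-s)}(s)ds .
\]
Also $\sum_{i\le k}e_i=k+\int_0^\infty Q_k(s)ds-V_k$. Hence
\[
 N(t)-\varphi*N(t)=\mu t+V_{N(t)}-r(t)-q(t),\qquad q(t)=\int_0^\infty\big(Q_{N(t)}(s)-Q_{N(t-s)}(s)\big)ds .
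\]
Convolving with $U$ we obtain \eqref{e:equation} with $\Delta=U*r+U*q$. By Fubini's theorem,
\[
 U*q(t)=\int_0^\infty\int_{[0,t]}Q_{N(t-u)}(s)\,(U-U*\delta_s)(du)\,ds,
\]
and \eqref{e:Delta} follows.
\end{proof}

We will often use the subadditivity of renewal functions \cite[Chapter XI]{Feller}:
\begin{equation}\label{e:subadd}
 0\le U(t+h)-U(t)\le U(h),\qquad t\in\R,\ h\ge0 .
\end{equation}
The next lemma rests on a classical fact from coupling theory (see \cite[Chapter III]{Lindvall}). We include the short argument.

\begin{lem}\label{lem:shift}
For every $K>0$ we have $\sup_{0\le s\le K}\|U-U*\delta_s\|_T=o(U(T))$ as $T\to\infty$.
\end{lem}

\begin{proof}
The density $\varphi*\varphi$ is lower semicontinuous. So $\varphi*\varphi=c\chi+(1-c)\widetilde\chi$, where $0<c<1$, $\chi$ is the uniform density on an interval and $\widetilde\chi$ is a density. The densities $\chi^{*l}$ are unimodal, whence
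\[
 \|\chi^{*l}*(\delta_0-\delta_s)\|_{L^1}\le2K\sup\chi^{*l}\to0\qquad\text{as }l\to\infty .
\]
Now $\varphi^{*2k}$ is a mixture of the densities $\chi^{*l}*\widetilde\chi^{*(k-l)}$ with binomial weights. It follows that
\[
 \gamma_k:=\sup_{0\le s\le K}\|\varphi^{*2k}*(\delta_0-\delta_s)\|_{L^1}\to0 .
\]
From $U=\sum_{l<2k}\varphi^{*l}+\varphi^{*2k}*U$ we get $\|U-U*\delta_s\|_T\le4k+\gamma_kU(T)$. Since $U(T)\to\infty$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:error}
Under Assumption \ref{ass:Q} we have $\tau_\infty=\infty$ almost surely. Moreover, for any $n_T\to\infty$ and any $M\in\N$,
\[
 \epsilon_{T,M}:=\frac{\sup\{|\Delta(t)|:\ t\le MT,\ N(t)\le Mn_T\}}{U(T)a(n_T)}\to0\quad\text{in probability.}
\]
\end{prop}

\begin{proof}
Put
\[
 B_n=\max_{k\le n}\Big|\sum_{i\le k}(e_i-1)\Big|+\max_{i\le n+1}e_i+3\int_0^\infty Q_n^*(s)ds .
\]
Then $B_n=O_P(a(n))=o_P(n)$. Since $V_k=\int_0^\infty Q_k-\sum_{i\le k}(e_i-1)$ and $\|U-U*\delta_s\|_t\le2U(t)$, Proposition \ref{prop:equation} gives
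\begin{equation}\label{e:B}
 |N(t)-m(t)|\le U(t)B_{N(t)},\qquad t<\tau_\infty .
\end{equation}
Thus $\P(\tau_n\le t)\le\P(n\le m(t)+U(t)B_n)\to0$ as $n\to\infty$, and there is no explosion.

By \eqref{e:Delta} and $U(MT)\le MU(T)$, for every $K$ the variable $a(n_T)\epsilon_{T,M}/M$ is at most
\[
 \max_{i\le Mn_T+1}e_i+\sup_{s\le K}\frac{\|U-U*\delta_s\|_{MT}}{U(MT)}\int_0^\infty Q^*_{Mn_T}(s)ds+2\int_K^\infty Q^*_{Mn_T}(s)ds .
\]
The first term is $O_P(\log n_T)$. The second is $o_P(a(n_T))$ by Lemma \ref{lem:shift}. For the third we let $K\to\infty$ and use Assumption \ref{ass:Q}.
\end{proof}

We finish with the rescaled equation. Given $n_T\to\infty$, let
\begin{gather*}
 Y_T(t)=\frac{N(Tt)}{n_T},\qquad w_T=Z_{n_T}\circ Y_T,\qquad \Delta_T(t)=\frac{\Delta(Tt)}{U(T)a(n_T)},\\
 U_T(t)=\frac{U(Tt)}{U(T)},\qquad m_T(t)=\frac{m(Tt)}{m(T)} .
\end{gather*}
We identify $U_T$ with the corresponding measure. Equation \eqref{e:equation} becomes
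\begin{equation}\label{e:scaled}
 \frac{N(Tt)-m(Tt)}{U(T)a(n_T)}=U_T*w_T(t)-\Delta_T(t).
\end{equation}
For $n_T=m(T)$ this reads
\begin{equation}\label{e:scaled_m}
 X_T=U_T*w_T-\Delta_T,\qquad Y_T=m_T+\rho_TX_T .
\end{equation}
Under Assumption \ref{ass:U}, $m_T(t)\to t^{1+\alpha}$ locally uniformly, and $U_T(t)\to t^\alpha$ for $t>0$. So $U_T$ converges vaguely to $U_\infty(ds)=\alpha s^{\alpha-1}ds$ if $\alpha>0$, and to $\delta_0$ if $\alpha=0$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Auxiliary lemmas}

We first record a form of the extended continuous mapping theorem. It reduces Theorems \ref{thm:main} a) and \ref{thm:beyond} to deterministic statements.

\begin{lem}\label{lem:mapping}
Let $\Xi_T$ and $\Upsilon_T$ be random elements of separable metric spaces, defined on $\Omega$, and let $\Xi_T\Rightarrow\Xi$. Let $S_0$ be a Borel subset of the support of the law of $\Xi$, with $\P(\Xi\in S_0)=1$. Then every $x\in S_0$ is the limit of $\Xi_{T_j}(\omega_j)$ for some $T_j\to\infty$ and $\omega_j\in\Omega$. Suppose that along all such sequences $\Upsilon_{T_j}(\omega_j)$ converges to a limit $\Gamma(x)$ depending only on $x$. Then $\Gamma$ is continuous on $S_0$, and $(\Xi_T,\Upsilon_T)\Rightarrow(\Xi,\Gamma(\Xi))$.
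\end{lem}

\begin{proof}
By the portmanteau theorem, every open ball around $x$ contains $\Xi_T$ with positive probability for all large $T$. This gives the first claim, and the continuity of $\Gamma$ follows by a diagonal argument. For a closed set $F$ in the product space, let $F_k$ be the closure of $\{\Xi_T(\omega):T\ge k,\ (\Xi_T,\Upsilon_T)(\omega)\in F\}$. Then
\[
 \limsup_{T\to\infty}\P\big((\Xi_T,\Upsilon_T)\in F\big)\le\lim_{k\to\infty}\P(\Xi\in F_k)\le\P\big((\Xi,\Gamma(\Xi))\in F\big),
\]
because $x\in S_0\cap\bigcap_kF_k$ implies $(x,\Gamma(x))\in F$.
\end{proof}

We discard the null set on which $N$ explodes or some $e_i$ vanishes. Lemma \ref{lem:mapping} will be applied to $\Xi_T=(Z_{n_T},(\epsilon_{T,M})_{M\in\N})$. Under Assumptions \ref{ass:Z} and \ref{ass:Q} it converges in law to $(Z,0)$, by Proposition \ref{prop:error}. Accordingly, we call a sequence $(T_j,\omega_j)$ \emph{admissible with limit $z$} if
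\[
 T_j\to\infty,\qquad z_j:=Z_{n_{T_j}}(\omega_j)\to z\ \text{ in }M_2,\qquad \epsilon_{T_j,M}(\omega_j)\to0\ \text{ for every }M .
\]
Along such a sequence we write $n_j,Y_j,w_j,U_j$ and so on. Note that $z(0)=0$, and that $\Delta_j(t_j)\to0$ whenever $t_j$ and $Y_j(t_j)$ stay bounded. With $z^\#(y)=\sup_{u\le y}|z(u)|$, property \eqref{e:M2} implies
\begin{equation}\label{e:sup}
 \limsup_{j\to\infty}z_j^\#(y_j)\le z^\#(y)\qquad\text{if }y_j\to y .
\end{equation}
Assumption \ref{ass:U} is in force from now on.

\begin{lem}\label{lem:bound}
Let $n_T=m(T)$ and $\rho_T\to\rho<\infty$, and take an admissible sequence with limit $z$. If $\rho>0$, assume that $\liminf_{y\to\infty}z^\#(y)/y=0$. Then on compact intervals $Y_j$, $w_j$ and $X_j$ are bounded uniformly in $j$, and $\Delta_j\to0$ uniformly.
\end{lem}

\begin{proof}
Fix $t>0$ and choose $y>t^{1+\alpha}+\rho t^\alpha z^\#(y)$. Suppose that $Y_j(t)\ge y$ for infinitely many $j$, and let $s_j\le t$ be the first time at which $Y_j\ge y$. Then $Y_j(s_j)\le y+1/n_j$, so $\Delta_j(s_j)\to0$. By \eqref{e:scaled_m},
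\[
 y\le m_j(t)+\rho_j\big(U_j(t)\,z_j^\#(y+1/n_j)+o(1)\big).
\]
In view of \eqref{e:sup}, this contradicts the choice of $y$. So $Y_j(t)$ is bounded. The other claims follow from admissibility, \eqref{e:sup} and \eqref{e:scaled_m}.
\end{proof}

\begin{lem}\label{lem:conv}
Let $T_j\to\infty$ and $z_j\to z$ in $M_2$, with $z(0)=0$. Let $y_j\in\D$ be nonnegative and nondecreasing, with $y_j(t)\to t^{1+\alpha}$ locally uniformly. Then $U_{T_j}*(z_j\circ y_j)\to\Psi z$, locally uniformly if $\alpha>0$ and in $M_2$ if $\alpha=0$.
\end{lem}

\begin{proof}
The functions $v_j=z_j\circ y_j$ are locally uniformly bounded by \eqref{e:sup}. Let $t_j\to t$.

Let $\alpha>0$ and $v(u)=z(u^{1+\alpha})$. By \eqref{e:M2}, for all $s$ outside a countable set we have $v_j(t_j-s_j)\to v(t-s)$ whenever $s_j\to s$. On $[0,t+1]$ the measures $U_{T_j}$ converge weakly to $U_\infty$, which has no atoms. The extended continuous mapping theorem gives $U_{T_j}*v_j(t_j)\to U_\infty*v(t)=\Psi z(t)$. The function $\Psi z$ is continuous and the sequence $t_j$ was arbitrary, so the convergence is locally uniform.

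Let $\alpha=0$. For each $h\in(0,1)$ we have $U_{T_j}([0,h])\to1$ and $U_{T_j}((h,t+1])\to0$. By \eqref{e:M2}, all limit points of $U_{T_j}*v_j(t_j)$ lie between the infimum and the supremum of $z$ on $[t-2h,t+2h]$. Letting $h\to0$, we see that they lie in $[z](t)$.
\end{proof}

The last lemma is needed only for Theorem \ref{thm:beyond} a). As in the case $\alpha=1$ (see \cite{CPU,McC}), uniqueness comes from the strict monotonicity of the forcing term.

\begin{lem}\label{lem:unique}
Let $0<\alpha\le1$, $\rho>0$ and $z\in\D$ with $z(0)=0$. Then \eqref{e:inclusion}, with $z$ in place of $Z$, has at most one continuous nondecreasing solution $Y$. If $z(l)\ge z(l-)$, then $Y$ takes the value $l$ at most once.
\end{lem}

\begin{proof}
Put $c=1+\alpha$. A solution can be written as $Y=U_\infty*f$, where $f(t)=ct+\rho w(t)$ is locally bounded. Abel inversion gives, for almost every $t$,
\begin{equation}\label{e:Abel}
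 f(t)=C\int_0^t(t-u)^{-\alpha}dY(u)\quad\text{if }\alpha<1,\qquad f(t)=Y'(t)\quad\text{if }\alpha=1 .
\end{equation}

We begin with the second claim. Suppose that $z(l)\ge z(l-)$ and $Y=l$ on $[t_1,t_2]$, where $t_1<t_2$ and $t_1\ge0$ is the first time at which $Y=l$. Take $t\in(t_1,t_2)$ satisfying \eqref{e:Abel}. Then
\begin{equation}\label{e:flat}
 f(t)\ge ct+\rho z(l-).
\end{equation}
If $t_1=0$, then $l=0$ and \eqref{e:Abel} gives $f(t)=0$, contrary to \eqref{e:flat}. If $t_1>0$, let $s\uparrow t_1$ through points satisfying \eqref{e:Abel}. Then $Y(s)\to l$ with $Y(s)<l$, so $f(s)\to ct_1+\rho z(l-)$. For $\alpha<1$ we have $f(s)\ge C\int_0^s(t-u)^{-\alpha}dY(u)\to f(t)$, and for $\alpha=1$ we have $f(s)\ge0=f(t)$. Hence $f(t)\le ct_1+\rho z(l-)$, again contrary to \eqref{e:flat}.

Now let $\widetilde Y=U_\infty*\widetilde f$ be another solution, with corresponding function $\widetilde w$. For $h>0$ put
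\[
 u(t)=\widetilde Y(t-h)-Y(t)=U_\infty*g(t),\qquad g(t)=\widetilde f(t-h)-f(t).
\]
Suppose that $t_0=\inf\{t:u(t)>0\}$ is finite. Then $t_0\ge h$ and $u(t_0)=0$. Put $l=Y(t_0)$ and let $t\downarrow t_0$ within the set $\{u>0\}$. There $\widetilde Y(t-h)>l$, so $\widetilde w(t-h)\to z(l)$ by right continuity. Also $\liminf w(t)\ge z(l)$. Indeed, where $Y(t)>l$ this is right continuity again, and $Y(t)=l$ is possible only if $z(l)<z(l-)$. Therefore $\limsup g(t)\le-ch$, and there is $t'>t_0$ such that $g\le0$ on $\{u>0\}\cap(-\infty,t']$.

The measure $U_\infty$ is the potential measure of the subordinator $L$ with Laplace exponent $\lambda^\alpha/\Gamma(1+\alpha)$. Thus $u(t)=\E\int_0^\infty g(t-L_s)ds$. For $t\le t'$ let $\sigma=\inf\{s\ge0:u(t-L_s)\le0\}$, which is finite. By the strong Markov property and the continuity of $u$,
\[
 u(t)=\E\int_0^\sigma g(t-L_s)ds+\E\,u(t-L_\sigma)\le0 .
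\]
This contradicts the definition of $t_0$. Hence $\widetilde Y(t-h)\le Y(t)$ for all $t$ and $h>0$. So $\widetilde Y\le Y$, and equality follows by symmetry.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We take $n_T=m(T)$.

\textbf{Part a).} Consider an admissible sequence with limit $z$. By Lemma \ref{lem:bound} the functions $X_j$ are locally uniformly bounded. Hence $Y_j=m_j+\rho_jX_j\to t^{1+\alpha}$ locally uniformly. Also $\Delta_j\to0$ locally uniformly. By \eqref{e:scaled_m} and Lemma \ref{lem:conv} we get $X_j\to\Psi z$ in the required topology. Lemma \ref{lem:mapping} concludes the proof.

\textbf{Part b).} Fix $h\in(H,1)$ and let
\[
 \Theta_T=\sup_{y\ge1}\frac{B_{n_Ty}}{a(n_T)y^h}.
\]
By \eqref{e:kappa} we have $\E B_n^\kappa\le Ca(n)^\kappa$ for large $n$. Since $B_n$ is nondecreasing in $n$, Potter's bounds \cite[Theorem 1.5.6]{BGT} give, for large $T$,
\[
 \E\Theta_T^\kappa\le C\sum_{k\ge0}\Big(\frac{a(2^{k+1}n_T)}{2^{kh}a(n_T)}\Big)^\kappa\le C .
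\]
By \eqref{e:subadd} we have $U_T(t)\le1+t$ and $m_T(t)\le C(1+t)^2$. Write $\overline Y_T=\max(1,Y_T)$. From \eqref{e:B} and \eqref{e:scaled_m},
\[
 |X_T(t)|\le(1+t)\Theta_T\overline Y_T(t)^h,\qquad \overline Y_T(t)\le C(1+\Theta_T)(1+t)^2\,\overline Y_T(t)^h .
\]
Hence $\sup_{t\ge0}|X_T(t)|(1+t)^{-d}=O_P(1)$ with $d=(1+h)/(1-h)$.

Let $\mathbb L=L^1(\Rp,(1+t)^{-d-2}dt)$. By part a), $X_T\ind_{[0,M]}\Rightarrow(\Psi Z)\ind_{[0,M]}$ in $\mathbb L$ for every $M$. The bound just proved shows that the norm of $X_T\ind_{(M,\infty)}$ tends to $0$ in probability as $M\to\infty$, uniformly in large $T$. By the portmanteau theorem the same is true of $\Psi Z$. So $X_T\Rightarrow\Psi Z$ in $\mathbb L$. Differentiation maps $\mathbb L$ continuously into $\SprimeR$, and it takes $X_T$ to the distribution in the statement.

\textbf{Part c).} The proof of a) used Assumption \ref{ass:Z} only along the values of $T$ under consideration. The function $m$ maps $\Rp$ onto $\Rp$. So for every limit point $Z$ of $Z_n$, the process $\Psi Z$ has the limit law of $X_T$. By Abel inversion and right continuity, $Z$ is a fixed measurable function of $\Psi Z$. All limit points therefore have the same law. \qed

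\subsection{Proof of Corollary \ref{cor:T1}}

By \eqref{e:DA} and Skorokhod's theorem \cite{Skorokhod}, $Z_n$ converges in $J_1$ to a stable L\'evy process $Z$, and $H=1/(1+\beta)$. Thus $(1+\alpha)H<1$ means $\alpha<\beta$. Assumption \ref{ass:Q} holds by Remark \ref{rem:ass} c).

Fix $p\in(1,1+\beta)$. The estimates of truncated moments in a domain of attraction \cite[Section XVII.5]{Feller} show that \eqref{e:DA} implies
\begin{equation}\label{e:moment}
 \limsup_{n\to\infty}\ n\,\E\,\psi_p\Big(\frac{1+\eta_1}{a(n)}\Big)<\infty .
\end{equation}
For independent centered variables $d_i$ and $q\ge1$, the Marcinkiewicz--Zygmund inequalities state that $\E|\sum d_i|^q$ and $\E(\sum d_i^2)^{q/2}$ are comparable, with constants depending only on $q$. Separating the terms with $|d_i|\le1$ in the sum of squares, we get
\begin{equation}\label{e:MZ}
 \E\Big|\sum_id_i\Big|^p\le C(v^{p/2}+v),\qquad v=\sum_i\E\psi_p(|d_i|).
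\end{equation}
Take $d_i=(\eta_i-1)/a(n)$, $i\le n$. Then \eqref{e:moment}, \eqref{e:MZ} and Doob's inequality yield \eqref{e:kappa} with $\kappa=p$.

Finally, integration by parts gives $\Psi Z(t)=\int_0^t(t-u)^\alpha dZ(u^{1+\alpha})$. By stability, the random measure $dZ(u^{1+\alpha})$ has the same law as $((1+\alpha)u^\alpha)^{1/(1+\beta)}dZ(u)$. \qed

\subsection{Proof of Theorem \ref{thm:iid}}

Write $n=m(T)$, $b=b_T$ and $t_i=m^{-1}(i)$. Condition \eqref{e:bT} implies that $n/b^2$ is bounded.

\textbf{Step 1. A martingale.} The left hand side of \eqref{e:two_ways} equals $\sum_{i\le N(t)}e_{i+1}+\widetilde r(t)$, where $|\widetilde r(t)|\le\max_{i\le N(t)+1}e_i$. Convolving \eqref{e:two_ways} with $U$ and adding $N(t)$ to both sides, we obtain
\begin{equation}\label{e:shot}
 N(t)-m(t)=\sum_{i\ge1}A_i(t-\tau_i)-U*\widetilde r(t).
\end{equation}
Let $\mathcal G_i$ be generated by $e_1,\ldots,e_{i+1}$ and $\phi_1,\ldots,\phi_i$. Then $\tau_i$ is $\mathcal G_{i-1}$-measurable and $A_i$ is independent of $\mathcal G_{i-1}$. So the terms of the sum are martingale differences.

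Fix an integer $M\ge2$ and put $\theta_i=1+e_{i+1}+\int_0^{MT}\phi_i$. By \eqref{e:subadd},
\begin{equation}\label{e:A}
 |A_i(t)|\le M\theta_iU(T),\qquad |A_i(t)-A_i(s)|\le\theta_iU(t-s),\qquad -\infty<s\le t\le MT .
\end{equation}
By \eqref{e:bT}, $n\E\psi_p(\theta_1/b)$ is bounded for large $T$. Hence, for $K\ge1$ and $k\ge2$,
\begin{equation}\label{e:trunc}
 n\,\E[\theta_1/b;\ \theta_1>Kb]\le CK^{1-p},\qquad n\,\E[(\theta_1/b)^k;\ \theta_1\le Kb]\le CK^{k} .
\end{equation}
Let $A_i^K(t)$ be $A_i(t)\ind_{\{\theta_i\le Kb\}}$ minus its mean. For $J\ge1$ and $0\le t\le M$ define
\[
 S_T(t)=\frac1{U(T)b}\sum_{i\le Jn}A_i^K(Tt-\tau_i),\qquad S_T'(t)=\frac1{U(T)b}\sum_{i\le Jn}A_i^K(Tt-t_i).
\]
By \eqref{e:A} and \eqref{e:trunc}, replacing $A_i^K$ by $A_i$ changes either sum by a process whose supremum norm has mean at most $CJK^{1-p}$. Since $\E N=m$, we have $\P(N(MT)>Jn)\le C/J$, and $\sup_{t\le MT}|U*\widetilde r(t)|=O_P(U(T)\log n)$.

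Choose first $J$ and then $K$ large. By \eqref{e:shot}, $\sup_{t\le M}|\widetilde X_T(t)-S_T(t)|$ is then as small in probability as we wish, for all large $T$. In the same sense $S_T'(t)$ approximates the normalized sum in \eqref{e:linear}.

\textbf{Step 2. Tightness.} Rosenthal's inequality \cite[Theorem 2.12]{HH} states that, for martingale differences $d_i$ and $k\ge2$,
\[
 \E\Big|\sum_id_i\Big|^k\le C_k\,\E\Big(\sum_i\E[d_i^2\mid\mathcal G_{i-1}]\Big)^{k/2}+C_k\sum_i\E|d_i|^k .
\]
Together with \eqref{e:A}, \eqref{e:trunc} and Potter's bounds it gives
\[
 \E|S_T(t)-S_T(s)|^k\le C\,U_T(t-s)^k\le C(t-s)^{k\alpha/2},\qquad t-s\ge1/T,
\]
with $C$ depending on $M,J,K,k$. Take $k>2/\alpha$ and note that $S_T(0)=0$. By Kolmogorov's criterion, the linear interpolations of $S_T$ between the multiples of $1/T$ are tight in $C([0,M-1])$. By Step 1, so are those of $\widetilde X_T$ as $T\to\infty$.

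The function $N$ is nondecreasing, and $m'\le\mu MU(T)$ on $[0,MT]$. So between two consecutive multiples of $1/T$ the process $\widetilde X_T$ stays within $\mu M/b$ of the interval spanned by its values at these two points. Since $M$ was arbitrary, $\widetilde X_T$ is tight in $J_1$, with continuous limit points.

\textbf{Step 3. Proof of \eqref{e:linear}.} We have $U(T)b/n\le Cb/T\to0$. By Step 2, $N(Tt)/n\to t^{1+\alpha}$ locally uniformly in probability. Passing to inverse functions, we get
\[
 h_T:=\max_{i\le Jn}|\tau_i-t_i|/T\to0\quad\text{in probability.}
\]
For fixed $t$, the variable $S_T(t)-S_T'(t)$ is a sum of martingale differences. By \eqref{e:A} and \eqref{e:trunc}, the sum of their conditional variances is at most $CU_T(h_T)^2$. This tends to $0$ in probability because $\alpha>0$. Stopping the sum just before the accumulated conditional variance exceeds $\varepsilon^3$, we find
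\[
 \P\big(|S_T(t)-S_T'(t)|>\varepsilon\big)\le\varepsilon+\P\big(CU_T(h_T)^2>\varepsilon^3\big).
\]
Thus $S_T(t)-S_T'(t)\to0$ in probability, and \eqref{e:linear} follows from Step 1. This proves a).

\textbf{Step 4. Reduction of b).} Now let $b=a(n)$, so that $U(T)b=F_T$. The condition $\rho_T\to0$ means that $b=o(T)$, and \eqref{e:bT} follows from \eqref{e:moment}. So part a) applies to $X_T$. Also $Z_n\Rightarrow Z$ by Skorokhod's theorem. For $t\ge0$ we have
\[
 A_i(t)=(\eta_i-e_{i+1})U(t)-(G_i(t)-1),\qquad G_i(t)=\int_0^\infty\phi_i(s)\big(U(t)-U(t-s)\big)ds .
\]
Here $0\le G_i(t)\le\eta_iU(t)$ and $\E G_i(t)=1$. Since $\sum_{i\le k}(\eta_i-e_{i+1})=V_k+e_1-e_{k+1}$, formula \eqref{e:linear} becomes
\[
 X_T(t)=U_T*(Z_n\circ m_T)(t)-W_T(t)+o_P(1),\qquad W_T(t)=\frac1{F_T}\sum_{i\le m(Tt)}\big(G_i(Tt-t_i)-1\big).
\]
By dominated convergence, $\Psi$ is continuous from $M_2$ to the locally uniform topology. Lemmas \ref{lem:mapping} and \ref{lem:conv} therefore show that $U_T*(Z_n\circ m_T)(t)-\Psi Z_n(t)\to0$ in probability. As $X_T$ is tight with continuous limit points, the convergence $(Z_n,X_T)\Rightarrow(Z,\Psi Z)$ holds if and only if
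\begin{equation}\label{e:W}
 W_T(t)\to0\quad\text{in probability for every }t .
\end{equation}

\textbf{Step 5. Equivalence of \eqref{e:exact} and \eqref{e:W}.} Assume \eqref{e:exact} and fix $t,\varepsilon>0$. By \eqref{e:subadd},
\[
 G_i(u)\le\eta_iU(\varepsilon T)+\Phi_i(\varepsilon T)U(Tt),\qquad u\le Tt .
\]
Split $G_i$ according to whether $\eta_i>Kb$ or not, and center both parts. We bound the mean absolute value of the first sum and the variance of the second using \eqref{e:moment}. This gives
\[
 \E|W_T(t)|\le CK^{1-p}+C_K\Big(U_T(\varepsilon)^2+n\,\E\min\big(1,\Phi_1(\varepsilon T)^2/b^2\big)\Big)^{1/2}.
\]
The last term in the bracket tends to $0$, by \eqref{e:exact} applied at $\varepsilon T$ and the regular variation of $m$ and $a$. Letting $T\to\infty$, $\varepsilon\to0$ and $K\to\infty$, in this order, we obtain \eqref{e:W}.

Conversely, assume \eqref{e:W}. The summands $d_i$ of $W_T(1)$ are independent and centered, and $|d_i|\le(1+\eta_i)/b$. By \eqref{e:moment} and \eqref{e:MZ}, $W_T(1)$ is bounded in $L^p$, so it tends to $0$ in $L^1$. The Marcinkiewicz--Zygmund inequality with $q=1$ gives $\sum_id_i^2\to0$ in probability. For $i\le m(T/2)$ we have
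\[
 G_i(T-t_i)\ge\Phi_i(T)U(T/2)\ge\tfrac12\Phi_i(T)U(T).
\]
Since $n/F_T^2\to0$, it follows that $\sum_{i\le m(T/2)}\Phi_i(T)^2/b^2\to0$ in probability. The terms are i.i.d., so taking Laplace transforms we get $n\,\E(1-e^{-\Phi_1(T)^2/b^2})\to0$. This is \eqref{e:exact}.

Finally, if $\E\eta_1^2<\infty$, then $\E\Phi_1(T)^2\to0$ by dominated convergence. As $n/b^2$ is bounded, \eqref{e:exact} holds. \qed

\subsection{Proof of Theorem \ref{thm:beyond}}

\textbf{Part a).} Here $(1+\alpha)H=1$, so $\alpha>0$. Take $n_T=m(T)$. By self-similarity $Z^\#(y)/y\to0$ in probability, and hence $\liminf_{y\to\infty}Z^\#(y)/y=0$ almost surely. Consider an admissible sequence whose limit $z$ has this property.

By Lemma \ref{lem:bound} and Helly's theorem, every subsequence has a further subsequence along which $Y_j$ converges pointwise to a nondecreasing function $Y$. We may also assume that $w_j$ converges weakly in $L^2$ on compact intervals to a locally bounded function $w$. The primitives of $w_j$ then converge locally uniformly. Integrating \eqref{e:scaled_m} over $[0,t]$ and passing to the limit, we obtain
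\[
 \int_0^tY(s)ds=\int_0^t\big(s^{1+\alpha}+\rho\,U_\infty*w(s)\big)ds,\qquad t\ge0 .
\]
The integrand on the right is continuous and vanishes at $0$, while $Y$ is monotone and $Y(0)=0$. So the two integrands coincide everywhere, and $Y_j\to Y$ locally uniformly.

By \eqref{e:M2} we have $\dist(w_j(t),[z](Y(t)))\to0$ for every $t$. These sets are intervals, so the weak limit satisfies $w(t)\in[z](Y(t))$ almost everywhere. After a change of $w$ on a null set, $Y$ solves \eqref{e:inclusion}. By Lemma \ref{lem:unique} it is the only solution, and the whole sequence converges to it. Lemma \ref{lem:mapping} now gives the existence of a solution for almost every path of $Z$, as well as the convergence in law.

If $Z$ has no negative jumps, then by Lemma \ref{lem:unique} the function $Y$ meets each of the countably many discontinuities of $Z$ at most once. Hence $w=Z\circ Y$ almost everywhere.

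\textbf{Part b).} We have $a(m(T))/a(n_T)\sim\rho_T/(1+\alpha)\to\infty$, so $n_T=o(m(T))$ by regular variation. Therefore
\[
 \vartheta_T:=\frac{n_T}{U(T)a(n_T)}\to0,\qquad c_T:=\frac{\mu T}{a(n_T)}\to1 .
\]
Put $f_T(t)=c_Tt+w_T(t)$ for $t\ge0$. The function $m$ is the convolution of $U$ with $t\mapsto\mu t$. So \eqref{e:positive} and \eqref{e:scaled} take the form
\begin{equation}\label{e:super}
 f_T\ge0,\qquad U_T*f_T=\vartheta_TY_T+\Delta_T .
\end{equation}
Take an admissible sequence with limit $z$, and define $\pi$ from $z$. We claim that, for $t>0$,
\begin{equation}\label{e:sandwich}
 \pi(t-)\le\liminf_{j\to\infty}Y_j(t)\le\limsup_{j\to\infty}Y_j(t)\le\pi(t).
\end{equation}

Let $y>\pi(t)$. There is a continuity point $y'<y$ of $z$ with $z(y')<-t$, so $z_j(y')<-c_jt$ for large $j$. If $Y_j(t)\ge y'$, then $N$ takes the value $\lfloor n_jy'\rfloor$ at some time $T_js$ with $s\le t$. This would give $f_j(s)<0$. The upper bound follows.

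Next suppose that $Y_j(t)\le y<\pi(t-2h)$ along a subsequence, where $0<2h<t$. Then $z\ge2h-t$ on $[0,y]$. By \eqref{e:M2} we get $f_j\ge h-o(1)$ uniformly on $[t-h,t]$. Since $f_j\ge0$, it follows that $\liminf_jU_j*f_j(t)\ge h^{1+\alpha}$. On the other hand $\vartheta_jY_j(t)+\Delta_j(t)\to0$, because $Y_j(t)$ is bounded. This contradicts \eqref{e:super}, and \eqref{e:sandwich} is proved.

For the process $Z$, the probability $\P(\pi(t-)<\pi(t))$ does not depend on $t>0$, by self-similarity. It vanishes for almost every $t$ by Fubini's theorem, and hence for all $t>0$. Lemma \ref{lem:mapping} and \eqref{e:sandwich} give the convergence of finite dimensional distributions.

If $\inf_yZ(y)=-\infty$ almost surely, then $\pi$ is finite and right continuous, and $\pi(0)=0$ by self-similarity. Nondecreasing functions that converge at $0$ and at all continuity points of the limit converge in $M_1$ \cite[Corollary 12.5.1]{Whitt}. Another application of Lemma \ref{lem:mapping} completes the proof. \qed

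\end{document}
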